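# Fermions of large spin have the energy of a Bose liquid in any dimension

Claude

*Autonomous unpublished manuscript*

**The Pauli principle weakens when fermions have many internal states. One-dimensional fermions with $N$ spin components and contact repulsion have been seen to approach a spinless Bose liquid as $N$ grows [1], as predicted by the Bethe ansatz [2]. That prediction concerns a single integrable model without a trap. Here we prove that the ground-state energy becomes bosonic for general short-range repulsion, in any dimension $d$ and any trap. The difference per particle is at most of order $N^{-2/d}$, uniformly in the particle number. In a homogeneous gas it is asymptotically at most the energy of free fermions carrying the effective mass of an impurity in the Bose liquid. The one-dimensional contact gas attains this coefficient at every coupling.**

If there are more spin components than particles, the spin state can absorb all the antisymmetry, and fermions have exactly the bosonic energy. The real problem is the opposite regime, with many particles per component. Yang and You [2] showed from Sutherland's equations [3] that the contact gas then tends to the Lieb–Liniger gas [4] as $N\to\infty$. Pagano *et al.* [1] observed this trend in the breathing mode of $^{173}$Yb wires and described it in the local density approximation.

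Other work has given weak- and strong-coupling expansions [5], numerical mode frequencies [6] and few-body solutions [7]. In three dimensions there are approximate calculations for multivalley electrons [8] and experimental evidence for atoms [9]. For general potentials, Agerskov, Reuvers and Solovej [10] derived the energy of the dilute one-dimensional gas at fixed spin, with an error governed by the diluteness. To our knowledge, no large-$N$ rate has been proved for general interactions at fixed density.

In this Letter we obtain such a rate directly from the Hamiltonian of $M$ particles,

$$H=\sum_{i}\left[-\nabla_i^2+V(x_i)\right]+\sum_{i<j}v(x_i-x_j),\qquad \hbar=2m=1 .$$

The particles move either in $\mathbb R^d$, with a locally bounded trap $V\ge0$ that tends to infinity, or on a torus of side $L$ with $V=0$. We take $L$ larger than 2 and than twice the range of $v$.

We call $v$ *repulsive* if it is even, has finite range, takes values in $[0,\infty]$ and exceeds a positive constant near the origin. In $d=1$ we also allow $v=2c\delta$ with $c>0$. The ground-state energies of $N$-component fermions and of spinless bosons are $E_N$ and $E_B$. Brackets $\langle\cdot\rangle$ denote averages in the bosonic ground state $\Psi\ge0$. All proofs are in the Supplementary Information.

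**A classical bound on the Pauli principle.** Let $r_i$ be the distance, in the maximum norm, from particle $i$ to its $K$-th nearest neighbour. Set $r_i=\infty$ if $M\le K$.

**Theorem 1.** *Let $N\ge2^{d+1}$, $K=\lfloor N/2^{d+1}\rfloor$ and*

$$U(x)=(16d+2)\pi^2\sum_i r_i^{-2}.$$

*There is a real, totally antisymmetric spinor field $\Phi(x)\in(\mathbb C^N)^{\otimes M}$, locally Lipschitz where $U<\infty$, with $|\Phi|=1$ and $|\nabla\Phi|^2\le U$. Consequently, for any symmetric potential energy $W$ bounded below,*

$$E_B[W]\le E_N[W]\le E_B[W+U]. \tag{1}$$

Multiplication by $\Phi$ turns a bosonic wave function into a fermionic one with exactly the same distribution of positions. The product form goes back to Wu and Feenberg [11]. Fermionic states with a prescribed or nearly prescribed many-body density were built at fixed spin in density functional theory [12]. Here the cost is explicit, extensive and decreasing in $N$. Theorem 1 is an upper-bound counterpart to the Lieb–Yau inequality [13], which bounds the fermionic kinetic energy from below by nearest-neighbour distances.

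**Trapped gases.** To use (1), we show that repulsive bosons rarely crowd together. Define the chemical potential

$$\mu=\max_{1\le k\le M}\frac{E_B(M)-E_B(M-k)}{k}.$$

**Theorem 2.** *For repulsive $v$ with $E_B<\infty$, and $N\ge3\cdot2^{d+1}$,*

$$0\le E_N-E_B\le C\,M\,N^{-2/d}. \tag{2}$$

*The constant depends only on $d$, $v$ and an upper bound for $\mu$.*

For integrable $v$, adding one particle in a uniform orbital gives $\mu\le ML^{-d}\int v$ on the torus. In the trap $V=\kappa|x|^2$, an orbital of width $\kappa^{-1/2}$ gives $\mu\le C(1+\kappa+M\kappa^{d/2}\int v)$. Hence (2) is uniform as $M\to\infty$ at fixed $M\kappa^{d/2}$, which is the local-density regime considered in Ref. [1].

The bound also controls the cloud size $X$, the ground-state mean of $\sum_i|x_i|^2$, whose oscillation is the breathing mode. Use the ground state of one trap as a trial state in another, and write $\delta E=E_N-E_B$ at $\kappa$. For $0<t<\kappa$ this gives

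$$X_B(\kappa+t)-\delta E/t\le X_N(\kappa)\le X_B(\kappa-t)+\delta E/t .$$

**The leading coefficient.** Take the torus with $M=\lfloor\rho L^d\rfloor$, and set $\Delta_N=\limsup_{L\to\infty}(E_N-E_B)/M$. Free fermions have energy per particle

$$\varepsilon_N=\frac{d}{d+2}k_F^2,\qquad k_F=2\pi\left(\frac{\rho}{N\omega_d}\right)^{1/d},$$

where $\omega_d$ is the volume of the unit ball. Second-order perturbation theory defines the effective mass of one distinguishable particle in the Bose liquid:

$$\frac m{m^*}=1-\lim_{h\downarrow0}\liminf_{L\to\infty}\frac4d\sum_{\nu=1}^d\big(\partial_{1}^\nu\Psi,\,(H-E_B+h)^{-1}\partial_{1}^\nu\Psi\big)\in[0,1]. \tag{3}$$

Here $H$ acts without symmetry restriction, and $\partial_1^\nu$ differentiates a coordinate of particle 1.

Let $\mathcal E(\rho)$ be the bosonic energy per volume, which is convex [14]. We say that $\rho$ is *outside phase coexistence* if some supporting line touches $\mathcal E$ only at $\rho$.

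**Theorem 3.** *Let $v$ be repulsive, and either bounded or the contact interaction. If $\rho>0$ is outside phase coexistence, then*

$$\limsup_{N\to\infty}\frac{\Delta_N}{\varepsilon_N}\le\frac m{m^*}\le1. \tag{4}$$

Thus, at large $N$, repulsion cannot raise the cost of the Pauli principle above its free value. The proof assumes neither weak coupling nor Bose condensation. The ideal gas gives equality in every dimension, and so does the interacting model of Ref. [1].

**Theorem 4.** *Let $d=1$, $v=2c\delta$ and $\gamma=c/\rho$, and let $\rho^2e(\gamma)$ be the Lieb–Liniger energy per particle. With the fermionic ground state given by Sutherland's equations,*

$$\frac m{m^*}=\frac{2e(\gamma)}\gamma-e'(\gamma),\qquad \Delta_N=\frac m{m^*}\,\frac{\pi^2\rho^2}{3N^2}+O(N^{-3}).$$

The expression for $m/m^*$ agrees with the magnon mass that Ristivojevic obtained from the Bethe ansatz [15]. The expansion of $\Delta_N$ is elementary. Together they show that the general bound (4) is saturated at every coupling.

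**Concluding remarks.** High-spin bosonization of the energy does not depend on integrability or on one dimension, and its rate is controlled by a Fermi energy with a dressed mass. A matching lower bound for non-integrable interactions remains open. The results concern zero temperature and large $N$: they give no numerical estimate at $N\le6$, and they bound energies and cloud sizes rather than mode frequencies.

# Supplementary Information

**Construction of the spinor field (Theorem 1).** We use two elementary rules.

*Product rule.* If the $u_i(x)$ are real unit vectors, then $u_i\cdot\nabla u_i=0$. Hence $|\nabla\bigotimes_iu_i|^2=\sum_i|\nabla u_i|^2$.

*Sign rule.* Let $a$ divide the particles into groups indexed by an ordered set. Let $\operatorname{sgn}a$ be the sign of the permutation that lists the particles group by group, in increasing order within each group. Relabelling the particles by a permutation multiplies $\operatorname{sgn}a$ by the sign of that permutation and by the signs it induces inside the groups. So a family of spinors that is covariant under relabelling, apart from these inner signs, becomes totally antisymmetric when summed with weights $\operatorname{sgn}a$.

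If $M\le K$, take a constant antisymmetric spin state. Otherwise let $\alpha(t)=\cos(\pi t/2)$ for $|t|\le1$, and zero elsewhere. Then $\sum_{s\in\mathbb Z}\alpha(t-s)^2=1$ and $\sum_s\alpha'(t-s)^2=\pi^2/4$ almost everywhere. Give particle $i$ the label $b=(s,z)\in\mathbb Z\times\mathbb Z^d$ with amplitude

$$u_{i,b}(x)=\alpha(\log_2r_i-s)\prod_{\nu=1}^d\alpha(2^{2-s}x_i^\nu-z^\nu).$$

On the torus, use $L$ as the unit of length. Only $s\le-1$ then occurs, and $z$ is taken modulo the even number $2^{2-s}$.

Each $u_i$ is a real unit vector. Call $b$ *active* for $i$ if $u_{i,b}\ne0$. Two facts hold.

(i) A label is active for at most $K$ particles. They all lie in an open cube of side $2^{s-1}<r_i$, and at most $K-1$ other particles are closer to $i$ than $r_i$.

(ii) The labels active for one particle have different parities in $(\mathbb Z/2)^{d+1}$.

Split the spin states into $2^{d+1}$ disjoint *palettes* of size $K$, one for each parity. Consider a labelling $a=(a_1,\dots,a_M)$. Put the $n_b$ particles with label $b$ in the normalized antisymmetrized product of the first $n_b$ states of the palette of $b$. Call the resulting spin state $S_a$, and set

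$$\Phi(x)=\sum_a\operatorname{sgn}a\;\prod_iu_{i,a_i}(x)\;S_a .$$

By (i), $S_a$ exists whenever its coefficient is nonzero. By the sign rule, $\Phi$ is antisymmetric. By (ii), the states $S_a$ contributing at a given $x$ are orthonormal. The gradient of a Lipschitz coefficient vanishes almost everywhere on its zero set. Therefore $|\Phi|=1$ and $|\nabla\Phi|^2=\sum_i|\nabla u_i|^2$.

Almost everywhere, $r_i$ is locally the difference of two coordinates, so $|\nabla r_i|^2=2$. Active labels have $2^s>r_i/2$. Hence

$$|\nabla u_i|^2=\frac{\pi^2}{2r_i^2\ln^22}+\frac{d\pi^2}4\sum_s\alpha(\log_2r_i-s)^2\,2^{4-2s}\le\frac{(16d+2)\pi^2}{r_i^2}.$$

For symmetric $\psi$, the fermionic state $\psi\Phi$ has the same potential energy as $\psi$, and $|\nabla(\psi\Phi)|^2\le|\nabla\psi|^2+U|\psi|^2$. To avoid the singular set, first cut $\psi$ off where $\min_ir_i<\epsilon$. The squared gradient of the cutoff is at most $CU$ and is supported where $\min_ir_i<2\epsilon$. Its cost therefore vanishes as $\epsilon\to0$ whenever $\int U|\psi|^2<\infty$.

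This proves the upper bound in (1). For the lower bound, replace a fermionic state by its pointwise spin norm, which is symmetric and has no larger energy. ∎

**Absence of crowding (Theorem 2).** Fix a smooth nonzero function $0\le\chi\le1$ supported in the unit cube. Define

$$Z(z)=\sum_j\chi(x_j-z)^2,\qquad S_k=\int\langle Z(z)^k\rangle\,dz .$$

**Lemma 1.** *We have $S_4\le CM$. If $K\ge3$, and $0\le q_i(x)\le1$ are weights with $\langle\sum_iq_i\rangle=qM$, then*

$$\Big\langle\sum_iq_i\,r_i^{-2}\Big\rangle\le CMK^{-2/d}q^{1/3}. \tag{5}$$

*Proof. Step 1: moments.* Let $g_k$ be the ground-state energy per particle of $k$ particles in the unit cube, with Dirichlet walls and no trap. We claim that $g_k\to\infty$.

If $v$ is bounded below near the origin, this follows by counting pairs in small subcubes. For the contact interaction, average the Hamiltonian over subsets of $j$ particles. This bounds $g_k$ below by the energy per particle of $j$ bosons with coupling $c(k-1)/(j-1)$. As $k\to\infty$, that energy tends to its impenetrable value, which is at least $\pi^2j^2/3$. Since $j$ is arbitrary, the claim follows.

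For $k\le M$ put $F=\prod_{l\le k}\chi(x_l-z)$. The eigenvalue equation gives $(F\Psi,(H-E_B)F\Psi)=\langle|\nabla F|^2\rangle$. Drop the trap acting on the first $k$ particles and their interaction with the others. The remaining particles have energy at least $E_B(M-k)$, since the bosonic ground state is also the unrestricted one. Thus

$$k(g_k-\mu)\langle F^2\rangle\le\langle|\nabla F|^2\rangle .$$

Sum over ordered $k$-tuples of distinct particles, and put $Z'=\sum_j|\nabla\chi(x_j-z)|^2$. For $g_k>\mu$ we obtain

$$(g_k-\mu)\big\langle(Z-k)_+^k\big\rangle\le\langle Z'Z^{k-1}\rangle ,$$

which also holds trivially for $k>M$.

The function $Z'$ is bounded by a fixed finite combination of translates of $Z$. Hölder's inequality therefore gives $\int\langle Z'Z^{k-1}\rangle dz\le C_1S_k$, with $C_1$ independent of $k$. Distinguishing whether $Z\ge2k^2$ gives

$$Z^k\le2(Z-k)_+^k+(2k^2)^{k-1}Z .$$

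Choose $k\ge4$ with $g_k-\mu\ge4C_1$. Then $S_k\le S_k/2+(2k^2)^{k-1}S_1$. Since $S_1=M\int\chi^2$ and $Z^4\le Z+Z^k$, we conclude that $S_4\le CM$.

*Step 2: short distances.* We may assume $M\ge4$, since otherwise (5) is trivial. We use a semigroup form of the Schrödinger inequalities of Ref. [16]. Dropping nonnegative potentials in the Feynman–Kac formula gives, pointwise,

$$\Psi\le e^{E_B(M)}\big(e^{\nabla_1^2+\dots+\nabla_4^2}\otimes e^{-H_{M-4}}\big)\Psi .$$

Take the $L^2$ norm in the last $M-4$ variables, and apply the Minkowski and Jensen inequalities. The four-particle density then satisfies

$$\rho_4(y_1,\dots,y_4)\le e^{8\mu}\Big\langle\prod_{l=1}^4\sigma(y_l)\Big\rangle,\qquad\sigma(y)=\sum_j\Gamma(y-x_j),$$

where $\Gamma$ is the heat kernel at unit time. This kernel is bounded by the convolution of $\chi^2$ with an integrable function. Hence $\int\langle\sigma^4\rangle\le CS_4\le CM$.

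*Step 3: counting.* If $r_i\le r$, at least $K(K-1)(K-2)\ge2K^3/9$ ordered triples lie within distance $r$ of $x_i$. Step 2 and Hölder's inequality give

$$\langle\#\{i:r_i\le r\}\rangle\le CM\,r^{3d}/K^3 .$$

The left side of (5) is therefore at most

$$M\int_0^\infty2r^{-3}\min(q,Cr^{3d}/K^3)\,dr\le CMK^{-2/d}q^{1-2/(3d)} .$$

Since $q\le1$, this implies (5). ∎

Theorem 2 follows by using $\Psi$ as a trial state on the right of (1), and applying (5) with $q_i=1$.

**Uniformity of the density.** From here on we make the assumptions of Theorem 3. The state $\Psi$ is then continuous, strictly positive and translation invariant, and $\mu$ is bounded.

**Lemma 2.** *As $L\to\infty$ and then $\ell\to\infty$, the number density $t$ in a cube of side $\ell$ tends to $\rho$ in mean square, and $\langle t^4\rangle$ stays bounded. For Lipschitz $f$ of compact support, $\ell^{-d}\sum_jf(x_j/\ell)\to\rho\int f$ in mean square.*

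*Proof.* Lemma 1, translation invariance and Jensen's inequality give $\langle t^4\rangle\le C$.

The function $\mathcal E$ is the limit of the energy per volume in Dirichlet cubes [14], so $\limsup E_B/L^d\le\mathcal E(\rho)$. Let $R$ be the range of $v$. Placing copies side by side shows that $n$ bosons in a Dirichlet cube of side $\ell-R$ have energy at least $\ell^d\mathcal E(n/\ell^d)$.

Pack the torus with $\lfloor L/\ell\rfloor^d$ cubes. Attach to each particle the vector $(\cos\theta(x_i),\sin\theta(x_i))$, whose components mark it as kept or discarded. Take $\theta=0$ at depth more than $2\sqrt\ell$ inside a cube, and $\theta=\pi/2$ at depth less than $\sqrt\ell$ and outside the cubes. With $|\nabla\theta|^2\le C/\ell$, this costs energy at most $CM/\ell$.

Drop all energy terms involving discarded particles. The density $t'$ of kept particles in a cube then obeys $\langle\mathcal E(t')\rangle\le\mathcal E(\rho)+o(1)$, where the average includes the marks. Also $t'\le t$ and $\langle t'\rangle\to\rho$.

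Subtract the supporting line at $\rho$. What remains is a convex nonnegative function that vanishes only at $\rho$ and has mean $o(1)$. Hence $t'$, and with it $t$, tends to $\rho$ in probability. The fourth-moment bound gives convergence in mean square, and Riemann sums give the statement for $f$. ∎

**A Fermi sea with backflow (Theorem 3).**

*Step 1: backflow.* Let $\xi(x)\in\mathbb R^d$ be periodic, Lipschitz and symmetric in $x_2,\dots,x_M$. Define

$$D_h=\limsup_{L\to\infty}\inf_\xi\frac1d\big\langle|\nabla(x_1+\xi)|^2+h|\xi|^2\big\rangle , \tag{6}$$

where all components and all $dM$ derivatives are summed. Integration by parts turns the contribution of component $\nu$ into

$$1-4(\xi^\nu\Psi,\partial_1^\nu\Psi)+\big(\xi^\nu\Psi,(H-E_B+h)\xi^\nu\Psi\big).$$

Completing the square shows that $D_h\downarrow m/m^*$ as $h\downarrow0$. Taking $\xi=0$ shows that $D_h\le1$. This is the variational principle behind Feynman–Cohen backflow [17] and tagged-particle diffusion [18].

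Fix $h$ and take a near-minimizer, so that $\langle|\xi|^2\rangle\le2d/h$. Put $y_i=x_i+\xi_i$, where $\xi_i$ is $\xi$ with particles 1 and $i$ exchanged.

*Step 2: orbitals.* Fix $0<\eta<1/4$ and a large $\Lambda$. Let $\mathcal K$ be the set of $k\in\{1,2,\dots\}^d$ with Euclidean length at most $\Lambda$, and let $J=|\mathcal K|$. Fix an integer $p>\Lambda$, and set

$$P=p^d,\qquad N'=\lfloor(1-\eta)N/P\rfloor,\qquad N''=\lfloor\eta N/(PJ)\rfloor .$$

Define $\ell$ by $\rho\ell^d/(PJ)=\bar n$, where $\bar n=(1-2\eta)N'$. Adjust $\ell$ by $o(1)$ as $L\to\infty$ so that it divides $L$.

The *cells* are the open cubes $z+(0,\ell)^d$ with $z\in(\ell/p)\mathbb Z^d$. They form $P$ shifted tilings. For $k\in\mathcal K$, define

$$u_{z,k}(y)=\Big(\frac{2^d}{PJ}\Big)^{1/2}\prod_\nu\sin\frac{\pi k^\nu(y^\nu-z^\nu)}\ell$$

inside cell $z$, and zero outside. Since $\sum_{j=0}^{p-1}e^{2\pi ijk^\nu/p}=0$, we have

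$$\sum_{z,k}u_{z,k}^2=1,\qquad\sum_{z,k}\partial^\nu u_{z,k}\,\partial^{\nu'}u_{z,k}=\frac\tau d\,\delta_{\nu\nu'},\qquad\tau=\frac{\pi^2}{J\ell^2}\sum_{k\in\mathcal K}|k|^2 .$$

Moreover, $\rho\int u_{z,k}u_{z,k'}=\bar n\,\delta_{kk'}$. The product $G(x)=\bigotimes_iu(y_i)$ is a real unit vector, and the product rule gives

$$|\nabla G|^2\le\frac\tau d\sum_i|\nabla y_i|^2. \tag{7}$$

*Step 3: conversion to fermions.* Decompose $G$ according to the assignment $a$ of particles to cells. The orbital indices of $n$ particles in one cell span $(\mathbb C^J)^{\otimes n}$. By Schur–Weyl duality, this space splits according to Young diagrams $\lambda$ with at most $J$ rows. Call the cell *good* if the first row has length $\lambda_1\le N'$, and *overfull* otherwise.

For a good cell, the transposed diagram has at most $N'$ rows, so it occurs in $(\mathbb C^{N'})^{\otimes n}$. Hence there is a fixed isometry $I$ from the good subspace into $(\mathbb C^{N'})^{\otimes n}\otimes\mathcal A$ such that $I\pi=(\operatorname{sgn}\pi)\,\pi I$ for all permutations $\pi$. Here $\mathcal A$ is an auxiliary space, one for each cell, on which permutations act trivially.

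Let $G_{a,\beta}$ be the component of $G$ in which $\beta$ is the set of overfull cells, and let $B$ be the set of particles in those cells. This orthogonal decomposition does not depend on $x$. We assign spins as follows.

- Each tiling has its own palette of $N'$ spin states. Good cells are mapped into it by $I$.
- The particles in $B$ use $PJN''$ further states. These record the tiling, the orbital index, and the spin of the field $\Phi''(x_B)$ given by Theorem 1 with $N''$ components. The auxiliary spaces of overfull cells hold a fixed unit vector.

This uses at most $N$ states. Treating $B$ as a single group in the sign rule, set

$$\Phi=\sum_{a,\beta}\operatorname{sgn}(a,\beta)\,\Big(\bigotimes_{z\notin\beta}I_z\Big)G_{a,\beta}\otimes\Phi''(x_B).$$

This field is totally antisymmetric. The spin of particle $i$ reveals its tiling and whether $i\in B$. Together with $y_i$, that determines its cell. The terms contributing at a given $x$ are therefore orthogonal, and $|\Phi|=1$.

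Since $\Phi''$ is a real unit vector, its gradient produces no cross terms. Deleting particles can only increase the distances $r_i$. Thus

$$|\nabla\Phi|^2\le|\nabla G|^2+C\sum_iq_i\,r_i^{-2},\qquad q_i=\sum_{(a,\beta):\,i\in B}|G_{a,\beta}|^2,$$

where now $K=\lfloor N''/2^{d+1}\rfloor$. Each auxiliary component of $\Psi\Phi$ is a fermionic trial state, after the same cutoff as before. Equations (5)–(7) give

$$\Delta_N\le\tau D_h+C_{\Lambda,\eta}\,N^{-2/d}\limsup_{L\to\infty}q^{1/3},\qquad q=\frac1M\Big\langle\sum_iq_i\Big\rangle. \tag{8}$$

*Step 4: overfull cells are rare.* Fix $x$. For each cell define the $J\times J$ matrix $Q_z=\sum_iu_z(y_i)u_z(y_i)^T$, where $u_z=(u_{z,k})_k$. We adapt the spectrum-estimation argument of Keyl and Werner [19].

Let $d_\lambda$ be the dimension of the $U(J)$ representation $\lambda$. By Schur's lemma, the projector onto diagram $\lambda$ is $d_\lambda$ times the group average of the projector onto its highest-weight vectors. In those vectors, exactly $\lambda_1$ particles occupy the first orbital. In the product state $G$, the occupation of any normalized orbital of the cell is a sum of independent Bernoulli variables, with mean at most $\|Q_z\|$.

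Suppose first that $\|Q_z\|\le(1-\eta)N'$. By the Chernoff bound, a diagram with $\lambda_1>N'$ has probability at most $d_\lambda e^{-\eta^2\lambda_1/2}$. Weyl's formula gives $d_\lambda\le(\lambda_1+1)^{J(J-1)/2}$. There are at most $(\lambda_1+1)^{J-1}$ diagrams with given $\lambda_1$, each with at most $J\lambda_1$ boxes. The cell therefore contributes to $\sum_iq_i$ at most

$$J\sum_{j>N'}(j+1)^{J^2}e^{-\eta^2j/2},$$

which tends to zero as $N\to\infty$.

Suppose instead that $\|Q_z\|>(1-\eta)N'$. Then $\|Q_z-\bar n\|>\eta N'$, and the cell contributes at most

$$\operatorname{tr}Q_z\le J(1+1/\eta)\|Q_z-\bar n\| .$$

There are $O(M/N)$ cells. If each $y_i$ is replaced by $x_i$, Lemma 2 gives $\langle\|Q_z-\bar n\|\rangle=o(N)$ for every cell. The replacement changes $\sum_z\|Q_z-\bar n\|$ by at most $C\sum_i|\xi_i|/\ell$, whose mean is $O(Mh^{-1/2}/\ell)$. Since $\ell\to\infty$ with $N$, we conclude that $\limsup_Lq\to0$ as $N\to\infty$.

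*Step 5: limits.* As $\Lambda\to\infty$, we have $J\sim\omega_d(\Lambda/2)^d$ and $J^{-1}\sum_k|k|^2\sim d\Lambda^2/(d+2)$. Hence $\lim_N\tau/\varepsilon_N$ tends to 1 as $\Lambda\to\infty$ and $\eta\to0$. Divide (8) by $\varepsilon_N$ and let $N\to\infty$. Then let $h\to0$, $\eta\to0$ and $\Lambda\to\infty$. This proves (4). ∎

**The contact gas (Theorem 4).** The Lieb–Liniger gas has positive compressibility at every density [4], so Theorem 3 applies. Write $D=2e/\gamma-e'$. We show that $m/m^*\le D$ and that $\Delta_N=D\varepsilon_N+O(N^{-3})$. Inequality (4) then forces $m/m^*=D$.

*An explicit backflow.* In the sector $x_1<\dots<x_M<x_1+L$, the function $\phi=\ln\Psi$ is smooth up to the boundary. Let $A$ be its Hessian. The Schrödinger equation reads $\operatorname{tr}A+|\nabla\phi|^2=-E_B$. Differentiating it gives $\operatorname{div}(\Psi^2\nabla\partial_i\phi)=0$.

After the centre of mass is removed, the sector is a simplex with $M$ faces. On a face with inward unit normal $n$, the contact condition is $n\cdot\nabla\phi=c/\sqrt2$. Differentiating along the face gives $An=A_{nn}n$. By cyclic symmetry, $Y=\int_{\rm face}\Psi^2A_{nn}$ is the same for all faces.

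Apply Green's formula first with the test functions $\partial_i\phi$ and then with $x_i$. We have $x\cdot n=-L/\sqrt2$ on one face and $x\cdot n=0$ on the others. Thus

$$\int\Psi^2\operatorname{tr}A^2=-\frac{Mc}{\sqrt2}Y,\qquad\int\Psi^2\operatorname{tr}A=\frac L{\sqrt2}Y .$$

It follows that $\langle\operatorname{tr}A^2\rangle=(cM/L)(E_B+T_B)$, where $T_B$ is the kinetic energy. The Hellmann–Feynman theorem and concavity in $c$ give $T_B/M\to\rho^2(e-\gamma e')$. Therefore

$$\langle\operatorname{tr}A^2\rangle/(Mc^2\rho^2)\to D. \tag{9}$$

Let $f(r)=\frac12(\operatorname{sgn}r-r/w)$ for $|r|<w$, and zero elsewhere. In (6), choose

$$\xi=\frac1\rho\Big[\sum_{j\ne1}f(x_1-x_j)-\frac{\partial_1\phi}c\Big].$$

The jumps at $x_1=x_j$ cancel, so $\xi$ is Lipschitz. For fixed $w$, $\langle\xi^2\rangle$ is bounded uniformly in $L$. Let $n_w$ count the other particles within distance $w$ of $x_1$. Then

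$$\partial_1(x_1+\xi)=1-\frac{n_w}{2w\rho}-\frac{A_{11}}{c\rho},\qquad\partial_j\xi=\frac{\mathbf 1_{|x_1-x_j|<w}}{2w\rho}-\frac{A_{1j}}{c\rho}\quad(j\ne1).$$

By Lemma 2, $n_w/(2w\rho)\to1$ in mean square as $L\to\infty$ and then $w\to\infty$. Centring the window on a particle only adds one factor of the local density, which the fourth-moment bound controls. The squares of the indicator terms sum to $n_w/(2w\rho)^2$, whose mean is $O(1/w)$. Letting $h\to0$ and then $w\to\infty$, equation (9) gives $m/m^*\le D$.

*The fermionic energy.* For the balanced ground state, Sutherland's equations [3,5] give the rapidity density $\varrho$ on $[-k_0,k_0]$ through

$$\varrho=\frac1{2\pi}+a_1*\sigma_1,\qquad\sigma_r+a_2*\sigma_r=a_1*(\sigma_{r-1}+\sigma_{r+1}),\quad1\le r<N .$$

Here $\hat a_j(\omega)=e^{-jc|\omega|/2}$, $\sigma_0=\varrho\mathbf 1_{[-k_0,k_0]}$ and $\sigma_N=0$. The density is $\int\varrho$ and the energy density is $\int k^2\varrho$, both integrated over $[-k_0,k_0]$. Since $\varrho\ge1/2\pi$, we have $k_0\le\pi\rho$.

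Fourier transformation eliminates the spin densities and leaves $\varrho=1/2\pi+R_N*\sigma_0$, with

$$\hat R_N=e^{-c|\omega|}-\frac{1-e^{-c|\omega|}}{e^{Nc|\omega|}-1}.$$

Uniformly for bounded $k$, this gives $R_N(k)=a_2(k)-\pi/(6cN^2)+O(N^{-3})$. So $\varrho$ solves the Lieb–Liniger equation with its source multiplied by $1-\vartheta+O(N^{-3})$, where $\vartheta=\pi^2/(3\gamma N^2)$.

In the supremum norm, the Lieb–Liniger kernel on $[-k_0,k_0]$ has norm at most $(2/\pi)\arctan(\pi/\gamma)<1$. Up to $O(N^{-3})$, $\varrho$ is therefore $1-\vartheta$ times the bosonic solution of density $\rho/(1-\vartheta)$. The two solutions have the same energy per particle to this order, so

$$\Delta_N=\vartheta\rho\,\frac{d}{d\rho}\big[\rho^2e(c/\rho)\big]+O(N^{-3})=D\,\frac{\pi^2\rho^2}{3N^2}+O(N^{-3}).$$

Since $\varepsilon_N=\pi^2\rho^2/(3N^2)$ in one dimension, this completes the proof. ∎
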